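\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem*{teono}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathrm M}
\newcommand{\Cu}{\mathrm S}
\newcommand{\U}{\mathrm U}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spm}{Spm}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Projectivity for non-cuspidal families]{A short proof of projectivity for families of non-cuspidal modular forms}
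\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of the theorem of Brasca and Rosso that, on symplectic and unitary Shimura varieties, the overconvergent families of corank at most $q$ over weights of corank at least $q$ form a projective Banach module. Forms are extended from each boundary stratum to the next by means of the acyclicity of cuspidal sheaves, without Fourier--Jacobi expansions. We deduce the existence of the corresponding eigenvarieties and glue them directly, nilpotents included.
\end{abstract}

\maketitle

\section*{Introduction}
Fix an odd prime $p$. Hida's theory of ordinary families extends to PEL Shimura varieties \cite{Hi}. Coleman's theory of finite slope families \cite{Co} was extended to Siegel cusp forms by Andreatta, Iovita, and Pilloni \cite{AIP}, and to PEL cusp forms by Brasca \cite{Br}. Both papers show that the Banach module of cuspidal families is projective, and then apply Buzzard's construction \cite{Bu}. Brasca and Rosso \cite{BR} saw that one can allow non-cuspidal forms if one restricts the weights, as suggested by a theorem of Weissauer \cite{We}. Eigenvarieties can also be built from complexes, as in \cite{Ha,BP}, but that approach does not address the projectivity of the module of forms itself.

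We state the results first for Siegel forms of genus $g$. The body of the paper treats the Hilbert--Siegel and unitary cases as well, under the hypotheses of \cite{BR}. For $q\geq1$, let $\mc W^q$ be the space of $p$-adic weights whose last $q$ components agree, and let $\mc U=\Spm(A)$ be an affinoid open in it. Let $\M^q_{\mc U}$ be the module of $v$-overconvergent, $w$-analytic families over $\mc U$ that vanish on the boundary components of genus less than $g-q$. The main theorem of \cite{BR} is the following.

\begin{teono}
The Banach $A$-module $\M^q_{\mc U}$ is projective. Hence the forms of corank at most $q$ have an eigenvariety $\mc E^q_q$ over $\mc W^q$, equidimensional of dimension $g-q+1$.
\end{teono}

The proof in \cite{BR} expands Banach sheaves in Fourier--Jacobi series at adic points, compares completed stalks in genera $g$ and $g-1$, removes the completions, and concludes by induction on the genus. We do none of this, and we never differentiate or expand a form in a direction transverse to the boundary. Our argument consists of three observations.
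\begin{enumerate}
\item Along the boundary of genus $g-r$, a form takes values in the invariants $V_r$ of an explicit monodromy group.
\item Cuspidal sheaves are acyclic for arbitrary analytic coefficients. So any $V_r$-valued section on the boundary of a Siegel variety of genus $g-r$ extends to that variety, uniquely up to a cusp form. Starting from the deepest strata, we see that $\M^r_{\mc U}/\M^{r-1}_{\mc U}$ is a module of $V_r$-valued cusp forms.
\item The module $V_r$ is projective. It is defined by linear differential equations on finitely many polydiscs, and on each polydisc there is either no non-zero solution or an invertible one.
\end{enumerate}

Brasca and Rosso also glue the reduced eigenvarieties, by embedding them in Hansen's eigenvariety; this uses classicality and the BGG complex. They leave open whether the non-reduced ones can be glued. A direct sum of coherent sheaves suffices for both.

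\begin{teono}
The eigenvarieties $\mc E^q_q$, for $0\leq q\leq g$, are closed subspaces of a single eigenvariety $\mc E$, which is their scheme-theoretic union.
\end{teono}

No result of \cite{BR} is used. We rely on the standard description of the compactifications, recalled in (A1) and (A2), and on the foundations of the cuspidal theory: the facts (B1) and (B2), and the Hecke operators. The exact sequence we obtain is not the one stated in \cite{BR}, and we do not discuss the further results of that paper, such as those on Urban's conjecture.

Several ideas come from earlier work. The filtration by corank, with cuspidal graded pieces, is used for ordinary forms by Skinner and Urban \cite{SU}, Hsieh \cite{Hs}, and Liu and Rosso \cite{LR}. Our boundary data resemble the subsheaves $\omega^\flat$ of \cite{SU,Hs}, and the Igusa tower over the boundary, which gives (1), is analysed in \cite{LR}. The d\'evissage that proves acyclicity is that of \cite{AIP}. What we add is the extension argument in (2), the dichotomy in (3), and the gluing.

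Section~\ref{sec:alg} describes the boundary and compares it with the smaller Shimura varieties. Section~\ref{sec:padic} proves (1)--(3). Section~\ref{sec:eigen} deduces the two theorems.

\section{Algebraic section}\label{sec:alg}
In this section we fix notation and construct a correspondence between the boundary of a toroidal compactification and the toroidal compactification of a cusp.

\subsection{The symplectic and the unitary case}
Let $F_0$ be a totally real field of degree $d$ in which $p$ is unramified. In the \emph{symplectic case}, $F=F_0$ and $G$ is the group of symplectic similitudes of $F^{2a}$ with rational multiplier. In the \emph{unitary case}, $F$ is a CM extension of $F_0$ in which the primes above $p$ split, and $G$ is the analogous unitary group of signature $(b,a)$, with $b\geq a$. We assume that the ordinary locus is not empty. Put $\mc O=\mc O_F$ and $\mc O_p=\mc O\otimes\Z_p$. Let $K$ be a finite extension of $\Q_p$, enlarged whenever necessary, with uniformiser $\varpi$.

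The Hodge bundle is a sum $\omega=\bigoplus_\tau\omega_\tau$ over the embeddings $\tau\colon F\to K$. By our assumptions, the rank $g_\tau\in\{a,b\}$ of $\omega_\tau$ depends only on the prime $\mathfrak p\mid p$ induced by $\tau$. Put
\[
L=\prod_{\mathfrak p\mid p}\Res_{\mc O_{\mathfrak p}/\Z_p}\GL_{g_{\mathfrak p}},\qquad\text{so that}\qquad L_K=\prod_\tau\GL_{g_\tau}.
\]
\emph{We omit the index $\tau$.} Thus a $g\times g$ matrix is a tuple of $g_\tau\times g_\tau$ matrices, and a basis of $\omega$ is a tuple of bases. Conditions on rows, columns, determinants and norms are imposed for each $\tau$ separately. The norm of a matrix is the largest absolute value of an entry.

\subsection{Shimura varieties and their boundary}
Let $S/\mc O_K$ be the PEL moduli space of principal level $N\geq3$, prime to $p$. Other levels are treated in Section~\ref{sec:eigen}. Choose a smooth projective toroidal compactification $S^{\tor}$ whose boundary $D$ has simple normal crossings. Let $\mc G$ be its semi-abelian scheme and $\pi\colon S^{\tor}\to S^\ast$ the map to the minimal compactification. Strata are taken to be connected, and subschemes are given their reduced structure. We use the following facts; see \cite[\S6.2, Theorems~6.4.1.1 and~7.2.4.1]{La} and \cite[\S2.2]{LS}.

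\begin{enumerate}
\item[(A1)] The fibres of $\pi$ are geometrically connected. Each stratum $Z$ of $S^\ast$, called a \emph{cusp}, has a rank $r$ with $0\leq r\leq a$. It is a component of a PEL moduli space of neat level prime to $p$, with $g-r$ in place of $g$. The scheme $\pi^{-1}(Z)$ is a union of strata, each smooth and surjective over $Z$. Over it, $\mc G$ is an extension of the universal abelian scheme $\mc A$ of $Z$ by a torus $T$. The characters of $T$ form a local system, trivial on each stratum. Its fibre $\Lambda$ is a projective $\mc O$-module of rank $r$, and its structure group $\Gamma\subset\GL_{\mc O}(\Lambda)$ is trivial modulo $N$.

\item[(A2)] Let $y$ be a point of $Z$ with values in a complete discrete valuation ring with algebraically closed residue field. The fibre of $\pi^{-1}(Z)$ at $y$ is proper and flat with reduced special fibre, and has the form $\Xi/\Gamma_y$. Here $\Gamma_y\subset\Gamma$ acts freely and contains a principal congruence subgroup of level prime to $p$. The scheme $\Xi$ is a connected union of toric bundles over an abelian scheme torsor $C$, and its closed strata are copies of $C$. Over $\Xi$, the extension $\mc G$ is classified by a finite \'etale map $c\colon C\to\Hom_{\mc O}(\Lambda,\mc A_y^\vee)$ of degree prime to $p$.
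\end{enumerate}
Since $g-r$ again depends only on $\mathfrak p$, the ordinary locus is dense in the special fibre of each cusp \cite[\S1]{Br}. We write $D_r\subset S^{\tor}_K$ for the preimage of the cusps of rank at least $r$. So $D_0=S^{\tor}_K$, $D_1=D_K$, and $D_{a+1}=\emptyset$.

\subsection{A correspondence}
Here everything is over $K$. Let $Z$ be a cusp of rank $r$. Choose a toroidal compactification $Z^{\tor}$ as above, with boundary $\partial Z$ and semi-abelian scheme $\mc G_Z$. No compatibility between cone decompositions is needed. For a stratum $E\subset\pi^{-1}(Z)$, let $\widetilde E$ be the normalisation of the closure of the graph of $E\to Z$ in $S^{\tor}\times Z^{\tor}$. We obtain proper maps
\[
D_r\xleftarrow{\ \alpha\ }P_Z=\coprod_E\widetilde E\xrightarrow{\ \beta\ }Z^{\tor}.
\]
The closure $\overline E$ is smooth, so $\overline E\cap\pi^{-1}(Z)$ is an open subscheme of $\widetilde E$. If $E'$ is a stratum contained in it, then $E'\to\widetilde E$ extends by normality to a map $\widetilde E'\to\widetilde E$ that commutes with $\alpha$ and $\beta$. We call these the \emph{transition maps}.

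\begin{lemma}\label{lemma:corr}
\leavevmode
\begin{enumerate}
\item The extension in \textup{(A1)} extends to an exact sequence
\[
0\to T\to\alpha^\ast\mc G\to\beta^\ast\mc G_Z\to0
\]
on $P_Z$, compatible with the transition maps, in which $T$ is a split torus. In particular $\alpha^{-1}(D_{r+1})=\beta^{-1}(\partial Z)$.
\item Any two connected components of a geometric fibre of $\beta$ are linked by a chain of transition maps.
\end{enumerate}
\end{lemma}
\begin{proof}
Over a normal noetherian base, subtori and homomorphisms of semi-abelian schemes extend uniquely from a dense open \cite[I.2.7, I.2.9]{FC}. This gives the sequence, and the equality follows by comparing toric ranks.

At the generic point of $Z$, (2) says that the geometric fibre of $\pi$ is connected. Now let $z$ be any geometric point. The Stein factorisation of $\widetilde E\to Z^{\tor}$ is the normalisation of $Z^{\tor}$ in a finite field extension. Lift $z$ to the normalisation of $Z^{\tor}$ in an algebraic closure of its function field. This lift defines surjections, functorial in $\widetilde E$, from the components of the geometric generic fibre of $\widetilde E$ to those of its fibre at $z$. So (2) holds at $z$.
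\end{proof}

\section{$p$-adic section}\label{sec:padic}
We now pass to rigid spaces. Fix $n\geq1$ and radii $v=(v_{\mathfrak p})$ and $w=(w_{\mathfrak p})$ adapted to each other as in \cite{AIP,Br}: $v$ is small enough for the canonical subgroup $H_n$ to exist, and $n-1<w\leq n-vp^n/(p-1)$. For a variety $Q$ over $S^\ast_K$, let $Q(v)\subset Q^{\mathrm{an}}$ be the locus where the Hodge heights are at most $v$. Put $X=S^{\tor}(v)$ and $Y=S^\ast(v)$. Let $X_n\to X$ be the finite \'etale cover of $\mc O/p^n$-bases of the Cartier dual $H_n^\vee$.

\subsection{Frames and analytic induction}
Let $L_w$ be the rigid group of matrices congruent to $1$ modulo $p^w$. Put $J=L(\Z_p)L_w$. This is a finite union of polydiscs, and $J/L_w=L(\Z/p^n)$. Let $\eta\colon\mathfrak X_n\to\mathfrak Y$ be the usual proper map of normal formal models of $X_n$ and $Y$. We recall two facts from the cuspidal theory. Neither involves a weight.

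\begin{enumerate}
\item[(B1)] On $\mathfrak X_n$, the lifts to $\omega$ of the image of the Hodge--Tate map $H_n^\vee\to\omega_{H_n}$ generate a locally free sheaf $\mc F$, equal to $\omega$ on the generic fibre. That map induces an isomorphism $H_n^\vee(X_n)\otimes\mc O_{\mathfrak X_n}/p^w\cong\mc F/p^w$. See \cite[Proposition~4.3.1]{AIP} and \cite[\S2.2]{Br}.
\item[(B2)] The space $Y$ is affinoid, $\lambda=\det\omega$ descends to an ample invertible sheaf on $\mathfrak Y$, and $R^i\eta_\ast\mc O_{\mathfrak X_n}(-D)=0$ for $i>0$. See \cite[\S8.2]{AIP} and \cite[\S5]{Br}, and also \cite[Appendix~A]{He}.
\end{enumerate}
Both hold for the cusps as well. For cusps of dimension at most one, $\eta$ is finite and the vanishing is trivial.

A \emph{frame} is a basis of $\mc F$ that comes, modulo $p^w$, from a basis of $H_n^\vee$. Frames form a right $J$-torsor $\mc T\to X$. The $L_w$-torsor $\mc T\to X_n$ has a formal model that is trivial on the affine opens of $\mathfrak X_n$.

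Let $V$ be an \emph{analytic representation} of $J$, that is, a $K$-Banach space with a continuous coaction $V\to\mc O(J)\hot V$. Let $\mc V$ be the sheaf of analytic maps $f\colon\mc T\to V$ with $f(\psi j)=j^{-1}f(\psi)$. We use the same letter after pulling back $\mc T$. If $Q$ is the generic fibre of an affine open of the formal model of $X$, and $Q_n\subset X_n$ is its preimage, then
\begin{equation}\label{eq:local}
\mc V(Q)\cong\bigl(\mc O(Q_n)\hot_KV\bigr)^{L(\Z/p^n)}
\end{equation}
for a suitable action of this finite group. The same holds for spaces over $Q$. Recall that $V$ has an orthonormal basis for an equivalent norm, so $\hot_KV$ is exact on Banach spaces.

\begin{lemma}\label{lemma:descent}
Let $Q$ be a closed union of strata of $S^{\tor}_K$. Let $\rho\colon P\to Q$ be proper and surjective, with $P$ reduced. A section of $\mc V$ over $P(v)$ is constant on each connected component of each geometric fibre of $\rho$. If it is constant on each geometric fibre, it comes from a unique section over $Q(v)$.
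\end{lemma}
\begin{proof}
Analytic functions on a connected reduced proper variety are constant, which gives the first claim. For the second, let $\mc B$ be the equaliser of the two maps from $\rho_\ast\mc O_P$ to the direct image of $\mc O_{(P\times_QP)_{\mathrm{red}}}$. It is a finite reduced $\mc O_Q$-algebra whose spectrum has the same geometric points as $Q$. \'Etale locally $Q$ is a union of coordinate subspaces, so it is seminormal. As the characteristic is zero, $\mc B=\mc O_Q$. This equaliser diagram is preserved by analytification, \'etale base change, $\hot_KV$, and taking invariants. We conclude by \eqref{eq:local}.
\end{proof}

The weight space $\mc W$ parametrises the characters $\chi=(\chi_1,\dots,\chi_g)$ of the diagonal torus of $L(\Z_p)$. The last components together form a character $\nu=\chi_g$ of $\mc O_p^\times$. Put $\mc W^0=\mc W$. For $1\leq s\leq a$, the space $\mc W^s$ of weights of \emph{corank at least $s$} is defined by two conditions:
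\begin{itemize}
\item $\chi_{g-s+1}=\dots=\chi_g$;
\item $\nu$ is parallel, that is, its restriction to $(\mc O_{F_0}\otimes\Z_p)^\times$ factors through the norm.
\end{itemize}
(In the unitary case, \cite{BR} lists one block of components with the opposite order and sign.) The space $\mc W^s$ is smooth. Its dimension is $d(a-s)+1$ in the symplectic case and $d(a+b-2s+1)+1$ in the unitary case.

Let $\mc U=\Spm(A)\subset\mc W^s$ be an affinoid open whose universal character $\chi$ is $w$-analytic. Let $B\subset L$ be the lower triangular subgroup, put $B_w=B\cap L_w$, and set
\[
V_\chi=\{\varphi\in\mc O(J)\hot A:\ \varphi(ux)=\chi(u)\varphi(x)\text{ for }u\in B(\Z_p)B_w\}.
\]
The group $J$ acts on $V_\chi$ by right translation. Let $w_0$ be the longest Weyl element. The formula $f(\psi)(x)=f_0(\psi x^{-1}w_0)$ identifies sections $f$ of $\mc V_\chi$ with functions $f_0$ on $\mc T\times\mc U$ that are homogeneous of weight $-w_0\chi$ under the upper triangular subgroup of $J$. These are, by definition, the families of Iwahori level of \cite{AIP,Br,BR}.

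\begin{defi}
We put $\M_{\mc U}=\mc V_\chi(X)$. The forms of \emph{corank at most $q$} are those that vanish on $D_{q+1}(v)$. They form a closed submodule $\M^q_{\mc U}=\M^q_{\mc U}(v,w)$.
\end{defi}

\subsection{Cusp forms}
A Banach $A$-module is \emph{projective} if it is a direct summand of a completed direct sum of copies of $A$. This is Buzzard's property (Pr). By the open mapping theorem, a continuous surjection onto a projective module splits. Hence projectivity is stable under extensions and under kernels of surjections. It is also stable under taking the invariants of a finite group.

\begin{prop}\label{prop:cusp}
Let $V$ be an analytic representation of $J$, and let $\Cu(V)$ be the space of sections of $\mc V(-D)$ over $X$.
\begin{enumerate}
\item Every section of $\mc V$ over $D(v)$ extends to $X$.
\item Suppose that $V$ is a projective $A$-module on which $J$ acts $A$-linearly. Then $\Cu(V)$ is projective, and $\Cu(V)\hot_AA'=\Cu(V\hot_AA')$ for every affinoid $A$-algebra $A'$.
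\end{enumerate}
\end{prop}
\begin{proof}
Take a finite cover of $X$ by affinoids as in \eqref{eq:local}. It suffices to show that the alternating \v Cech complex of $\mc V(-D)$ is exact in positive degrees. Indeed, exactness in degree one gives (1). In case (2), the complex is then a finite right resolution of $\Cu(V)$ by projective modules whose formation commutes with base change, and it splits.

We may replace $X$ by $X_n$, since the complex for $X$ is a direct summand of the one for $X_n$. We may also twist by any $\lambda^k$: on the affinoid $Y$, the sheaf $\mc O_Y$ is a direct summand of a finite sum of copies of $\lambda^k$. The map $\mathfrak Y\to\Spf\mc O(Y)^\circ$ is proper, because it is an isomorphism on generic fibres. So (B2) and Serre vanishing give a $k$ for which $\mc N=\lambda^k(-D)/\varpi$ has no higher cohomology on $\mathfrak X_n$.

The vectors whose orbit map on $L_w$ has norm at most one form a stable lattice $V^\circ\subset V$. The quotient $V^\circ/\varpi$ is an algebraic representation of the special fibre of $L_w$, which is a vector group. It is therefore a filtered union of successive extensions of the trivial representation. Thus $V^\circ$ defines a lattice in the \v Cech complex whose reduction modulo $\varpi$ is the \v Cech complex of a filtered union of successive extensions of $\mc N$. That reduction is exact in positive degrees. The lattice is complete and torsion free, so it too is exact in positive degrees.
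\end{proof}

\subsection{The $p$-adic Siegel morphism}
Write matrices in blocks of sizes $g-r$ and $r$. Let $J_r\subset J$ be the upper left block; it is the analogue of $J$ for the cusps of rank $r$. Let $R_r\subset J$ be the upper unipotent block subgroup, and view $\GL_r(\mc O_p)$ in the lower right block. Put
\[
\Pi_r=\left\{\begin{pmatrix}1&\ast\\0&\gamma\end{pmatrix}\in L(\Z_p):\ \det\gamma=1\right\},\qquad\text{so that}\quad 1=\Pi_0\subset\Pi_1\subset\dots\subset\Pi_a.
\]
Since $\Pi_r\cap R_r$ is Zariski dense in $R_r$, the space $V^{\Pi_r}$ is fixed by $R_r$. It is therefore stable under $J_r\times\GL_r(\mc O_p)$. For $r\geq1$, the second factor acts through its determinant, which gives an action of $\mc O_p^\times$.

Let $T\subset\mc G$ be an $\mc O$-stable split subtorus over some base, with character group $\Lambda$ of rank $r$. Let $\epsilon$ be an $\mc O_p$-basis of $\Lambda\otimes\Z_p$. A frame is \emph{adapted} to $(T,\epsilon)$ if the map $\omega\to\omega_T$ kills its first $g-r$ vectors and sends the others to $\mathrm{dlog}\,\epsilon$.

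\begin{lemma}\label{lemma:adapted}
The Hodge heights of $\mc G$ and $\mc G/T$ agree. The adapted frames form a reduction of $\mc T$ to the group $J_r\ltimes R_r$, and their quotient by $R_r$ is the torsor of frames of $\mc G/T$.
\end{lemma}
\begin{proof}
The corresponding statement for arbitrary bases of $\omega$ is clear, and being a frame is an open condition. So we may work at a point, over its ring of integers. Besides the equality of heights, we need only find one adapted frame that begins with a frame of $\mc G/T$.

The Hasse invariants of a torus are units, so the heights agree. The canonical subgroup is a step of the Harder--Narasimhan filtration \cite[Th\'eor\`eme~6]{Fa}, and $T[p^n]$ has maximal slope. Hence $H_n(\mc G)/T[p^n]=H_n(\mc G/T)$. Dually, we have an exact sequence
\[
0\to H_n(\mc G/T)^\vee\to H_n(\mc G)^\vee\to\Lambda/p^n\to0,
\]
compatible under the Hodge--Tate maps with $0\to\omega_{\mc G/T}\to\omega\to\omega_T\to0$. Take a basis of the left term, complete it by lifts of $\epsilon$, and lift the Hodge--Tate images compatibly with the second sequence. This is the required frame.
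\end{proof}

\begin{prop}\label{prop:monodromy}
Let $f\in\mc V(X)$, and let $x\in X$ lie over a cusp $Z$ of rank $r$. Then $f(\psi)$ is fixed by $\Pi_r$ for every frame $\psi$ adapted to the maximal torus of $\mc G_x$.
\end{prop}
\begin{proof}
By the stability properties of $V^{\Pi_r}$, it is enough to check one adapted frame at $x$. Let $E$ be the stratum containing $x$.

Suppose first that $x$ reduces to an ordinary point of $E$. Extend scalars so that (A2) applies to $y=\pi(x)$. On the formal completion of $\Xi/\Gamma_y$, the sheaf $\mathbb L=\varprojlim H_k^\vee$ is an \'etale local system, and each basis of $\mathbb L$ gives a frame. Scale $f$ to be integral and evaluate it on these frames. Modulo any given power of $p$, we get a regular function on the finite \'etale cover of bases of $\mathbb L/p^k$, for $k$ large. This cover is proper and flat with reduced special fibre, so the function is locally constant. Hence, if $\psi$ comes from a basis of $\mathbb L_x$, then $f(\psi)$ is fixed by the monodromy group of $\mathbb L$.

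We check that this group contains $\Pi_r$. The sheaf $\mathbb L$ is an extension of $\Lambda\otimes\Z_p$ by the constant sheaf attached to $\mc A_y$. The monodromy on the quotient is the closure of $\Gamma_y$, which contains $\SL_r(\mc O_p)$ by strong approximation. Over a copy of $C$ the quotient is constant, and the torsor of splittings of the extension modulo $p^k$ is the pullback by $c$ of the \'etale isogeny
\[
\Hom_{\mc O}\bigl(\Lambda,(\mc A_y/H_k)^\vee\bigr)\to\Hom_{\mc O}(\Lambda,\mc A_y^\vee).
\]
Indeed, splitting an extension of $\mc A_y$ by $\mathbb G_m$ over $H_k$ amounts to descending it to $\mc A_y/H_k$. This isogeny has $p$-power degree and $c$ has degree prime to $p$, so the torsor is connected. Thus the monodromy group contains $\Pi_r\cap R_r$, and hence $\Pi_r$.

The points just treated form an open subset of the smooth space $E(v)$. By analytic continuation on the space of adapted frames, it remains to see that this subset meets every connected component. Extend a given point of $E(v)$ to an integral point of the smooth proper scheme $\overline E$. Choose a smooth affine formal curve through it, with irreducible special fibre whose generic point is an ordinary point of $E$. By Weierstrass preparation, the generic fibre of the curve meets $E(v)$ in the complement of finitely many open discs and points. This set is connected and contains points of the kind already treated.
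\end{proof}

\begin{defi}
A \emph{boundary datum} is a chain $V=V_0\supset V_1\supset\dots\supset V_a$ of closed subspaces such that:
\begin{itemize}
\item $V_r$ is contained in $V^{\Pi_r}$ and is stable under $J_r\times\GL_r(\mc O_p)$;
\item for $r\geq1$, the units of $\mc O$ congruent to $1$ modulo $N$ act trivially on $V_r$.
\end{itemize}
We let $\M(D_r,V_\bullet)$ be the space of sections of $\mc V$ over $D_r(v)$ with the following property: at every point over a cusp of any rank $t\geq r$, the values on frames adapted to the maximal torus lie in $V_t$.
\end{defi}

For a cusp $Z$ of rank $r$, the representation $V_r$ of $J_r$ defines a sheaf $\mc V_r$ on $Z^{\tor}(v)$. We write $\Cu_Z(V_r)$ for its space of cusp forms.

\begin{teo}\label{teo:exact}
For every boundary datum and every $0\leq r\leq a$, restriction gives an exact sequence of Banach spaces
\[
0\to\bigoplus_{\operatorname{rk}Z=r}\Cu_Z(V_r)\to\M(D_r,V_\bullet)\to\M(D_{r+1},V_\bullet)\to0.
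\]
\end{teo}
\begin{proof}
Fix a cusp $Z$ of rank $r$ and a basis $\epsilon$ of $\Lambda\otimes\Z_p$. By Lemmas~\ref{lemma:corr} and~\ref{lemma:adapted}, on $P_Z(v)$ we may identify $\beta^\ast\mc V_r$ with the subsheaf of $\alpha^\ast\mc V$ of sections whose values on frames adapted to $(T,\epsilon)$ lie in $V_r$. The identification of the characters of $T$ with $\Lambda$ is ambiguous by $\Gamma$. But $\det\Gamma$ consists of units congruent to $1$ modulo $N$, so $\Gamma$ acts trivially on $V_r$. The inclusion $\beta^\ast\mc V_r\subset\alpha^\ast\mc V$ is therefore well defined and compatible with the transition maps.

Let $f\in\M(D_r,V_\bullet)$. Then $\alpha^\ast f$ lies in $\beta^\ast\mc V_r$. Indeed, at a point where the maximal torus has rank $t$, extend $\epsilon$ to a basis for that torus by placing first a basis of the characters trivial on $T$. A frame adapted to this basis is also adapted to $(T,\epsilon)$, and the value of $f$ on it lies in $V_t\subset V_r$.

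The section $\alpha^\ast f$ is compatible with the transition maps. By Lemma~\ref{lemma:corr}(2) and Lemma~\ref{lemma:descent}, applied to $Z^{\tor}$, it is constant on the fibres of $\beta$ and descends to a section $\Phi_Zf$ of $\mc V_r$. This is the \emph{Siegel morphism}. The same argument over $\alpha^{-1}(D_{r+1})=\beta^{-1}(\partial Z)$ defines the lower map of a commutative square
\[
\begin{array}{ccc}
\M(D_r,V_\bullet)&\xrightarrow{\ \Phi\ }&\bigoplus_Z\mc V_r\bigl(Z^{\tor}(v)\bigr)\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
\M(D_{r+1},V_\bullet)&\xrightarrow{\ \Phi\ }&\bigoplus_Z\mc V_r\bigl(\partial Z(v)\bigr).
\end{array}
\]
The maps are continuous by the closed graph theorem.

This square is cartesian. To see it, take $f\in\M(D_{r+1},V_\bullet)$ and sections $h_Z$ extending $\Phi_Zf$. Together, $f$ and the $\beta^\ast h_Z$ form a section of $\mc V$ on the source of the proper surjection
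\[
D_{r+1}\sqcup\coprod_ZP_Z\to D_r.
\]
Above a point $x$ of $D_{r+1}$ this section has the constant value $f(x)$. Above a point $x$ of $\pi^{-1}(Z)$ it has the constant value $h_Z(\pi(x))$. By Lemma~\ref{lemma:descent} it descends uniquely, and the result lies in $\M(D_r,V_\bullet)$.

By Proposition~\ref{prop:cusp}(1), the right vertical map is surjective, with kernel $\bigoplus_Z\Cu_Z(V_r)$. So the same is true of the left one.
\end{proof}

\subsection{The invariants}
It remains to understand the modules $V_r(\mc U,w)=V_\chi^{\Pi_r}$. This is the only place where the condition on the weights is used. We assume that $\mc U\subset\mc W^s$ is connected, so that $A$ is a domain.

\begin{prop}\label{prop:inv}
Suppose that $s\geq1$ or $r=0$.
\begin{enumerate}
\item The $A$-module $V_r(\mc U,w)$ is projective. It is zero if $r>s$.
\item If $r\geq1$, a subgroup of finite index of $\mc O^\times$ acts trivially on it.
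\item Let $\mc U'=\Spm(A')\subset\mc U$ be a connected affinoid open and let $w'\geq2w$. Then $V_r(\mc U,w')\hot_AA'$ is a closed submodule of $V_r(\mc U',w')$ that contains the image of $V_r(\mc U',w)$.
\end{enumerate}
\end{prop}
\begin{proof}
For a coset $x_0L_w$ with $x_0\in L(\Z_p)$, let $\Sol(x_0)$ be the module of $A$-valued analytic functions on it that have weight $\chi$ under $B_w$ and are killed by the Lie algebra of $\Pi_r$. We will show that $\Sol(x_0)$ is a completed direct sum of copies of $A$, and that $\Pi_r\cap L_w$ acts trivially on it. Then $V_r(\mc U,w)$ is the module of invariants of a finite quotient of $B(\Z_p)\times\Pi_r$ in $\bigoplus\Sol(x_0)$, so it is projective.

If $r=0$, the decomposition of $L_w$ into lower triangular and upper unipotent parts identifies $\Sol(x_0)$ with a Tate algebra over $A$, and everything follows. So let $r,s\geq1$, and put $m=g-s$.

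\emph{Step 1: removing the last columns.} Divide by the unit $\nu(\det(xx_0^{-1}))$. This replaces $\chi_i$ by $\chi_i\nu^{-1}$, so we may assume that $\chi_i=1$ for $i>m$. For $i\leq m$, the derivative $k_i\in A$ of $\chi_i$ is non-constant, for each $\tau$, because $\mc U$ is open in $\mc W^s$.

Let $\varphi\in\Sol(x_0)$. It does not depend on the last row of $x$, since $B_w$ adds small multiples of every row to that row and $\chi_g=1$. Its derivative also vanishes along the variations of the last $r$ columns that preserve $\det x$, since these are given by the Lie algebra of $\Pi_r$. On a dense open set, varying $x_{gg}$ changes $\det x$. Hence $\varphi$ does not depend on the last $r$ columns at all.

Undoing the division, we see that an element of $L_w$ whose first $g-r$ columns are those of the identity acts by $\nu\circ\det$. In particular $\Pi_r\cap L_w$ acts trivially. So do the units of $\mc O_{F_0}$ of norm one that are congruent to $1$ modulo $p^n$, because $\nu$ is parallel. This proves (2).

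Let $y$ be the matrix of the first $g-r$ columns of $x$. It ranges over a polydisc $\mathbb D=\{|y-y_0|\leq|p^w|\}$, and we have shown that
\[
\Sol(x_0)\cong\{\varphi\in\mc O(\mathbb D)\hot A:\ \varphi(uy)=\chi(u)\varphi(y)\text{ for }u\in B_w\}.
\]
Write $\bar y$ for the first $m$ rows of $y$. Let $\mathfrak b$ be the algebra of lower triangular $m\times m$ matrices, acting on these rows.

\emph{Step 2: two necessary conditions.} Suppose that there is a solution $\varphi\neq0$. We claim that the rows of $\bar y$ are independent at every point $y\in\mathbb D$. Otherwise $\xi\bar y=0$ for some $\xi\in\mathfrak b$ that has a single non-zero row, say the $i$-th, with $\xi_{ii}=1$. Then $\xi^2=\xi$, so $\xi$ defines a linear vector field that vanishes at $y$ and has eigenvalues $0$ and $1$. It acts on Taylor series at $y$ diagonally, with integer eigenvalues. But it multiplies $\varphi$ by $k_i$, which is non-constant in the domain $A$. This contradiction proves the claim. In particular $m\leq g-r$, that is, $r\leq s$.

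It follows that
\begin{equation}\label{eq:ineq}
|\xi\bar y|>|p^w|\,|\xi|\qquad\text{for all }y\in\mathbb D\text{ and }0\neq\xi\in\mathfrak b.
\end{equation}
Indeed, suppose that a non-zero row vector $\mu$ satisfies $|\mu\bar y|\leq|p^w||\mu|$, and choose $j$ with $|\mu_j|=|\mu|$. Subtracting $\mu\bar y/\mu_j$ from the $j$-th row gives a point of $\mathbb D$ with dependent rows.

Consider the polydisc
\[
\Omega=\{\xi\in\mathfrak b:\ |\xi\bar y_0|\leq|p^w|\}.
\]
By \eqref{eq:ineq}, its elements have norm less than one. So $1+\Omega$ is a group that preserves $\mathbb D$, and it contains the upper left blocks of the elements of $B_w$. Choose $y\in\mathbb D(K)$ with $\varphi(y)\neq0$. The function $\xi\mapsto\varphi((1+\xi)y)$ is analytic on $\Omega$, and its Taylor series is $\chi(1+\xi)\varphi(y)$. Multiplication by $\varphi(y)$ is a homeomorphism of $A$ onto a closed ideal. Hence
\begin{equation}\label{eq:conv}
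\text{the series $\chi(1+\xi)$ converges on $\Omega$.}
\end{equation}

\emph{Step 3: an invertible solution.} Conversely, assume \eqref{eq:ineq} and \eqref{eq:conv}. By analytic continuation, $\chi$ is a character of $1+\Omega$. Choose a $K$-linear projection $\pr$, of norm at most one, from the space of $m\times(g-r)$ matrices onto $\mathfrak b\bar y_0$. For $y\in\mathbb D$ and $0\neq u\in\mathfrak b$ we have
\[
|\pr(u\bar y)-u\bar y_0|\leq|p^w|\,|u|<|u\bar y_0|.
\]
So $u\bar y_0\mapsto\pr(u\bar y)$ is a linear isometry of $\mathfrak b\bar y_0$. There is therefore a unique $u(y)\in\mathfrak b$ with
\[
\pr\bigl(u(y)\,\bar y\bigr)=\bar y_0,
\]
and it is analytic in $y$ by Cramer's rule. It lies in $1+\Omega$, because $\pr((u(y)-1)\bar y)=\pr(\bar y_0-\bar y)$ has norm at most $|p^w|$. If $h\in B_w$ has upper left block $\bar h$, uniqueness gives $u(hy)=u(y)\bar h^{-1}$. Hence
\[
e(y)=\chi(u(y))^{-1}
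\]
is an invertible solution. Dividing by it, we find
\begin{equation}\label{eq:sol}
\Sol(x_0)\cong e\cdot\bigl(\mc O(\mathbb D)^{B_w}\hot_KA\bigr),
\end{equation}
which is a completed direct sum of copies of $A$. This proves (1).

\emph{Step 4: changing $\mc U$.} By \eqref{eq:sol}, each non-zero summand for $(\mc U,w')$ base changes to the corresponding summand for $(\mc U',w')$. This gives the closed embedding in (3). Now suppose that a coset of $L_w$ carries a non-zero solution over $\mc U'$, so that \eqref{eq:ineq} holds on it. On each coset of $L_{w'}$ inside it, \eqref{eq:ineq} holds for $w'$ too, and the corresponding $\Omega$ is contained in $\{|\xi|\leq|p^{w'-w}|\}$. Since $w'-w\geq w$ and $\chi$ is $w$-analytic on $\mc U$, condition \eqref{eq:conv} holds over $\mc U$. So all these cosets have non-zero summands for $(\mc U,w')$. Taking invariants gives (3).
\end{proof}

\begin{rmk}\label{rmk:bc}
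For Siegel forms of genus two and $r=s=1$, we have $\bar y=x_{11}$ and $e=(\chi_1\chi_2^{-1})(\bar y/\bar y_0)$. When $p$ divides $\bar y_0$, the convergence of $e$ can depend on $\mc U$. So the formation of $V_r(\mc U,w)$ need not commute with shrinking $\mc U$. Part (3) is the substitute that we will use.
\end{rmk}

\section{Eigenvarieties for non-cuspidal forms}\label{sec:eigen}
We now allow any level $\mc H=\mc H^pG(\Z_p)$ with $\mc H^p$ open in $G(\widehat\Z^p)$. Take $N$ prime to $p$ such that $\mc H$ contains the principal congruence subgroup $\mc H(N)$. The forms of level $\mc H$ are the invariants of the finite group $\mc H/\mc H(N)$ in the forms of level $N$, compatibly with the corank. If $\mc H$ is not neat, this is the definition. If it is neat, this follows from Lemma~\ref{lemma:descent}, applied to an equivariant map of toroidal compactifications. So we may replace $N$ by any multiple prime to $p$.

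\subsection{Projectivity and Buzzard's machinery}

\begin{teo}\label{teo:main}
Let $0\leq q\leq s\leq a$, and let $\mc U=\Spm(A)\subset\mc W^s$ be an affinoid open whose universal character is $w$-analytic. Then $\M^q_{\mc U}$ is a projective $A$-module. If $s\geq1$, then $\M^s_{\mc U}=\M_{\mc U}$.
\end{teo}
\begin{proof}
We may assume that $\mc U$ is connected. By Chevalley's theorem \cite{Ch}, every subgroup of finite index of $\mc O^\times$ contains the units congruent to $1$ modulo some integer prime to $p$. So, by Proposition~\ref{prop:inv}(2), we may work at a level $N$ for which
\[
V_r=V_r(\mc U,w)\quad(r\leq q),\qquad V_r=0\quad(r>q)
\]
is a boundary datum. Proposition~\ref{prop:monodromy} says that $\M^q_{\mc U}=\M(D_0,V_\bullet)$. By Theorem~\ref{teo:exact}, this module surjects onto each $\M(D_r,V_\bullet)$. With $\M^{-1}_{\mc U}=0$, we get exact sequences
\begin{equation}\label{eq:fund}
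0\to\M^{r-1}_{\mc U}\to\M^r_{\mc U}\xrightarrow{\ \Phi\ }\bigoplus_{\operatorname{rk}Z=r}\Cu_Z(V_r)\to0\qquad(0\leq r\leq q).
\end{equation}
The right hand terms are projective by Propositions~\ref{prop:inv}(1) and~\ref{prop:cusp}(2). Hence the sequences split and $\M^q_{\mc U}$ is projective. The last claim follows from Proposition~\ref{prop:monodromy} and the vanishing of $V_r(\mc U,w)$ for $r>s$.
\end{proof}

Let $\mathbb T$ be the commutative algebra generated by the unramified Hecke operators and the operators $\U_{\mathfrak p,j}$ at $p$, and let $\U_p$ be the product of the latter. We recall from \cite[\S6]{AIP} and \cite[\S4]{Br} that:
\begin{itemize}
\item $\mathbb T$ acts on families and on cuspidal families, compatibly with changes of $\mc U$, $v$ and $w$;
\item $\U_p$ is completely continuous;
\item if $v'\leq v$ and $w'\geq w$, a power of $\U_p$ maps $\M_{\mc U}(v',w')$ continuously into $\M_{\mc U}(v,w)$.
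\end{itemize}
From now on $v$ and $v'$ are positive. Isogenies preserve toric ranks, so $\mathbb T$ preserves $\M^q_{\mc U}$. For $s\geq1$ this submodule is a direct summand of $\M_{\mc U}$ by \eqref{eq:fund}, so $\U_p$ is completely continuous on it.

Let $M$ be a projective $A$-module with such an action of $\mathbb T$. Buzzard's construction \cite[\S\S4--5]{Bu} gives a coherent sheaf $[M]$ on $\mc U\times\mathbb A^1$, supported on the zero locus of $\det(1-t\U_p\mid M)$. It is the cokernel of $1-t\U_p$. So it is functorial in $M$, it commutes with shrinking $\mc U$, and $\U_p$ is invertible on it. The \emph{eigenvariety} of $M$ is the relative spectrum of the algebra generated by $\mathbb T$ in $\mc End([M])$. It is equidimensional of dimension $\dim\mc U$. Its points over a weight are the finite slope systems of eigenvalues in the fibre of $M$ at that weight.

Together with Theorem~\ref{teo:main}, this proves the first theorem of the introduction over each $\mc U$.

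\subsection{Gluing the eigenvarieties}
\subsubsection*{Changing $\mc U$}
By the third property above, $[\M^q_{\mc U}]$ does not depend on $(v,w)$. In view of Remark~\ref{rmk:bc}, its compatibility with shrinking $\mc U$ needs an argument.

\begin{prop}\label{prop:global}
The sheaves $[\M^q_{\mc U}]$ glue to a coherent sheaf $\mc M^q_s$ on $\mc W^s\times\mathbb A^1$. Hence the eigenvarieties of the modules $\M^q_{\mc U}$ glue to a space $\mc E^q_s\to\mc W^s$, equidimensional of dimension $\dim\mc W^s$.
\end{prop}
\begin{proof}
Let $\mc U'\subset\mc U$ and $w'\geq2w$ be as in Proposition~\ref{prop:inv}(3), and let $v'\leq v$ be adapted to $w'$. Work at a level $N$ that is suitable for both radii. Put $V'_r=V_r(\mc U,w')\hot_AA'$ for $r\leq q$, and $V'_r=0$ otherwise. This is a boundary datum. The natural map
\[
\M^q_{\mc U}(v',w')\hot_AA'\to\M(D_0,V'_\bullet)
\]
is an isomorphism, as it is one on graded pieces by Theorem~\ref{teo:exact} and Proposition~\ref{prop:cusp}(2). Its target contains the image of $\M^q_{\mc U'}(v,w)$, by Propositions~\ref{prop:monodromy} and~\ref{prop:inv}(3). We thus have continuous $\mathbb T$-linear maps
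\[
\M^q_{\mc U}(v,w)\hot_AA'\to\M^q_{\mc U'}(v,w)\to\M^q_{\mc U}(v',w')\hot_AA'\to\M^q_{\mc U'}(v',w').
\]
Each composite of two consecutive maps only changes the radii, so it induces an isomorphism of the associated sheaves. Therefore all three maps do. The first one is the required compatibility.
\end{proof}

\subsubsection*{Changing $q$}
We finally put the different coranks together.

\begin{teo}
There is a rigid space $\mc E$, finite over $\mc W\times\mathbb A^1$, with a homomorphism $\mathbb T\to\mc O(\mc E)$ and closed immersions $\mc E^q_q\to\mc E$ for $0\leq q\leq a$. These immersions respect weights and Hecke operators, and $\mc E$ is the scheme-theoretic union of their images. Two geometric points have the same image in $\mc E$ exactly when they have the same weight and the same system of eigenvalues.
\end{teo}
\begin{proof}
Each $\mc W^q$ is closed in $\mc W$, so $\mc M=\bigoplus_q\mc M^q_q$ is a coherent sheaf on $\mc W\times\mathbb A^1$. Let $\mc E$ be the relative spectrum of the algebra generated by $\mathbb T$ in $\mc End(\mc M)$. This algebra is coherent. It surjects onto the algebra defining each $\mc E^q_q$, and it injects into their product. It is generated by $\mathbb T$ and satisfies $t\U_p=1$, so a geometric point is determined by its weight and its eigenvalues.
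\end{proof}

Passing to reduced spaces, we recover the gluing theorem of \cite{BR}.

\end{document}
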